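\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Kee}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\TR}{TR}

\begin{document}

\title{Simple Lie Algebras of Absolute Toral Rank 2\\ in Characteristic 2 and their Hidden Supersymmetries}
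\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve, in characteristic 2, the problem of Premet and Strade on simple Lie algebras of absolute toral rank 2. There are four such algebras, of dimensions 3, 8, 14 and 26. Grishkov and Premet announced this list; as far as we know, no proof has appeared. We also obtain results for every rank. The same four algebras are the only simple ones in which all toral elements have solvable centralizers. Every non-solvable Lie algebra has the 3-dimensional simple algebra as a subquotient, and hence solvability is detected by identities in two variables. The method is to regard a toral element as the parity of a Lie superalgebra, and then to vary the parity.
\end{abstract}

\noindent\textit{Key words:} modular Lie algebra; toral rank; Lie superalgebra; desuperization

\noindent\textit{2020 Mathematics Subject Classification:} 17B50; 17B20; 17A75

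\tableofcontents

\section{Notation and background}

The definitions needed to state the results come first. The history and the theorems are in Section~\ref{Sintro}.

\subsection{Main points}
\begin{enumerate}\itemsep=0pt
\item[\textbf{1.}] We classify the simple Lie algebras of absolute toral rank 2 in characteristic 2.
\item[\textbf{2.}] We show that in every simple Lie algebra, of whatever rank, two suitable root spaces generate a subalgebra which maps onto one of these algebras.
\item[\textbf{3.}] We deduce characteristic-2 analogs of Thompson's theorems on $N$-groups and on minimal simple groups.
\end{enumerate}

\subsection{Generalities}
The ground field $\Kee$ is algebraically closed of characteristic 2, except in Corollary~\ref{CorId}. All algebras are finite-dimensional. A \textit{section} of a Lie algebra is a quotient of a subalgebra. Every non-solvable Lie algebra has a simple section. The centralizer of $X$ in $G$ is denoted by $G^X$.

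In a restricted Lie algebra $G$ we write $a^2$ for $a^{[2]}$, so that
\[
(a+b)^2=a^2+b^2+[a,b],\qquad \ad(a^2)=(\ad a)^2 .
\]
An element $a$ is \textit{nilpotent} if $a^{2^m}=0$ for some $m$, and \textit{toral} if $a^2=a$. A \textit{torus} is a commutative subalgebra with a basis of toral elements. We write $a=a_s+a_n$ for the Jordan decomposition; here $a_s\in\Span(a^2,a^4,\dots)$. A restricted subalgebra or ideal is \textit{nil} if all its elements are nilpotent. Let $\MT(G)$ be the largest dimension of a torus in $G$. We use the following standard facts, see \cite[Chapter~1]{S} and \cite[Chapter~II]{J}.
\begin{enumerate}\itemsep=0pt
\item[(F1)] If $T$ is a maximal torus, then $G^T$ is nilpotent and $h_s\in T$ for all $h\in G^T$.
\item[(F2)] $\MT(G)=\MT(I)+\MT(G/I)$ for any restricted ideal $I$.
\item[(F3)] (Engel--Jacobson) A set of nilpotent operators closed under the bracket generates a nilpotent associative algebra.
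\end{enumerate}

\subsection{The absolute toral rank}
Hereafter $L$ is a simple Lie algebra, and $\fg$ is the restricted subalgebra generated by $L$ in its algebra of derivations. We have $[\fg,\fg]=L$. The \textit{absolute toral rank} of $L$ is $\TR(L):=\MT(\fg)$. The only classification result on modular Lie algebras that we need is the following.

\begin{Theorem}[Skryabin \cite{Sk}]\label{ThSk}
In characteristic $2$, every simple Lie algebra $L$ has $\TR(L)\geq 2$.
\end{Theorem}

Let $A/M$ be a simple section of a restricted Lie algebra $G$. The restricted subalgebra generated by $A$ acts on $A/M$, and its image is the restricted envelope of $A/M$. By (F2),
\begin{equation}\label{sect}
\TR(A/M)\leq\MT(G).
\end{equation}
In particular, \textit{$G$ is solvable if $\MT(G)\leq1$}.

\subsection{Roots}
Let $T\subset\fg$ be a torus of dimension $r=\TR(L)$, and $H:=\fg^T$. Then $\fg=H\oplus\bigoplus_{\alpha\neq0}V_\alpha$, where the root spaces $V_\alpha$ lie in $L$. Roots take the values 0 and 1 on toral elements, so $\alpha(t^2)=\alpha(t)^2$ for $t\in T$. An element $h\in H$ has the single eigenvalue $\alpha(h_s)$ on $V_\alpha$. Set
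\[
J_\alpha:=\Span\big(x^{2^m}\mid x\in V_\alpha,\ m\geq1\big)\subset H .
\]
Polarization gives $[V_\alpha,V_\alpha]\subset J_\alpha$, and the equality $[x^{2^m},h]=[x,(\ad x)^{2^m-1}h]$ gives
\begin{equation}\label{HJ}
[H,J_\alpha]\subset[V_\alpha,V_\alpha].
\end{equation}
Thus $J_\alpha$ is a restricted ideal of $H$. The space $\sum V_\alpha+\sum[V_\alpha,V_\alpha]$ is a non-zero ideal of $L$, so it equals $L$. Hence $\sum V_\alpha+\sum J_\alpha$ is a restricted subalgebra containing $L$, and therefore
\begin{equation}\label{HsumJ}
H=\sum\nolimits_\alpha J_\alpha .
\end{equation}

\subsection{Toral elements as parities}\label{ssPar}
A toral element $t\neq0$ splits $\fg$ into the \textit{even} part $\fg^t$ and the \textit{odd} part $U=[t,\fg]$. With the squaring $u\mapsto u^2$ on $U$, this is a Lie superalgebra whose desuperization is $\fg$. Since $U+[U,U]$ is a non-zero ideal of $L$, we have
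\begin{equation}\label{odd}
L=U\oplus[U,U].
\end{equation}

Let $0\neq x\in V_\alpha$ and $E_x:=\Span(x^2,x^4,\dots)$. This is a commutative restricted subalgebra commuting with $x$ and $T$. The map $P\mapsto P^2+P$ is an endomorphism of the additive group $E_x$ with finite kernel, so it is onto. If $\lambda\in\Kee$ and $P\in E_x$ satisfy $P^2+P=\lambda^2x^2$, set
\begin{equation}\label{switch}
t\longmapsto t+\alpha(t)(\lambda x+P)\quad\text{for }t\in T .
\end{equation}
This map is injective: if $t$ is in its kernel and $\alpha(t)=1$, then $\lambda=0$ and $t=P$ commutes with $x$, which is absurd. A direct check shows that its image is commutative, and that toral elements go to toral elements. So the image is again a torus of dimension $r$. We call \eqref{switch} a \textit{change of parity}.

\subsection{The four algebras}\label{ssFour}
The Lie algebra $\fo^{(1)}(3)$ of symmetric $3\times3$ matrices with zero diagonal has a basis with
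\begin{equation}\label{o3}
[e_1,e_2]=e_3,\qquad [e_2,e_3]=e_1,\qquad [e_3,e_1]=e_2 .
\end{equation}
Let $\fd_{26}$ be the quotient of the Lie algebra of $\mathrm{Spin}(8)$ by its center. The Lie algebras
\begin{equation}\label{four}
\fo^{(1)}(3),\qquad \fsl(3),\qquad \fpsl(4),\qquad \fd_{26}
\end{equation}
are simple, of dimensions 3, 8, 14, 26, see \cite{Ho}. For the Lie algebra of a semisimple group, $\MT$ is the rank of the group \cite{Hu}. The centers of $\fsl(4)$ and of the Lie algebra of $\mathrm{Spin}(8)$ are tori of dimensions 1 and 2. By (F2), the last three algebras in \eqref{four} have $\TR=2$. So does $\fo^{(1)}(3)\subset\fsl(3)$, by \eqref{sect} and Theorem~\ref{ThSk}.

\section{Introduction: the problem, our strategy, main results and open problems}\label{Sintro}

\subsection{Goal: the first step of the classification for $p=2$}
For $p>3$, the classification of simple Lie algebras rests on the algebras of absolute toral rank 1 and 2: they describe what one or two root spaces can generate, see \cite{BW,PS}. For $p=2$, rank 1 does not occur, by Theorem~\ref{ThSk}. Premet and Strade \cite[Problem~1]{PS} asked for the classification in rank 2 for $p=2$ and $p=3$. We solve the case $p=2$; we say nothing about $p=3$.

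\subsubsection{What was known}
Grishkov and Zusmanovich \cite{GZ}, building on \cite{Sk}, settled the case where $L$ has, in addition, a Cartan subalgebra of toral rank 1; then $\dim L=3$.

The answer in general was announced by Grishkov and Premet, and the credit for the list \eqref{four} is theirs. Their work \cite{GP} is described as in progress in \cite{PS}, as forthcoming in \cite{GZ}, and as an announcement in \cite{BPQ}. We have not seen it, and we use nothing from it.

In rank 3, restrictions on the root spaces of simple restricted Lie algebras with a triangulable Cartan subalgebra are given in \cite{BPQ}. We know of no earlier result for $p=2$ that names a simple section common to all simple Lie algebras.

\subsection{Desuperization as a tool}
Bouarroudj, Grozman, Lebedev, Leites and Shchepochkina \cite{BGLLS} obtain simple Lie algebras for $p=2$ by forgetting the parity of Lie superalgebras. Conversely, a $\mathbb Z/2$-graded restricted Lie algebra is a Lie superalgebra in disguise, see \cite[Section~4.2]{BGLLS} and \cite{BLLS}. Once the parity is forgotten, inhomogeneous (Volichenko) subalgebras become ordinary Lie algebras. The exceptional deform of $\mathfrak{svect}(5)$ is realized in this way in \cite[Section~14]{BGLLS}, by adding an odd correction to each even element.

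We use this mechanism to exclude algebras instead of constructing them. If $x$ is odd for $t$ and $x^2=0$, then $t+x$ is another parity, and its even part is the inhomogeneous subalgebra
\[
\{a+[x,a]\mid a\in\fg^t\}.
\]
The general form of this operation is \eqref{switch}. Theorem~\ref{ThSk} restricts the even part and the squaring for \textit{every} such parity. Comparing two parities gives relations between squares, and these relations suffice in rank 2. No filtrations, cohomology or computer calculations are involved.

\subsubsection{Other ideas we borrow}
The map \eqref{switch} is the toral switching of Winter \cite{W} and Premet \cite{P}. Radicals of forms on root spaces are a standard tool of \cite{BW}. For the relation between $(\mathbb Z/2)^2$-gradings and triality, see \cite{EO}. The transformations of roots in Section~\ref{Sany} are of the kind that make up the Weyl groups of \cite{BFS}. Shortening a cycle, as we do there, is a familiar device for groups generated by transvections.

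\subsection{Our main results}

\begin{Theorem}[absolute toral rank 2]\label{Th1}
A simple Lie algebra over $\Kee$ has absolute toral rank $2$ if and only if it is isomorphic to $\fo^{(1)}(3)$, $\fsl(3)$, $\fpsl(4)$ or $\fd_{26}$.
\end{Theorem}
\begin{proof}
For ``if'', see Section~\ref{ssFour}. For ``only if'', see Sections~\ref{Stri}--\ref{Snondeg}.
\end{proof}

\begin{Theorem}[any rank]\label{Th2}
For any simple Lie algebra $L$, there are a torus $T\subset\fg$ of dimension $\TR(L)$ and roots $\alpha\neq\beta$ such that $V_\alpha+V_\beta$ generates a perfect subalgebra. Every simple quotient of this subalgebra is one of the algebras \eqref{four}.
\end{Theorem}

Toral elements play the role of involutions. So the next two statements are analogs of Thompson's theorems \cite{Th}.

\begin{Theorem}[solvable centralizers]\label{Th3}
Let $L$ be simple. The centralizer $L^t$ is solvable for every non-zero toral $t\in\fg$ if and only if $L$ is one of the algebras \eqref{four}.
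\end{Theorem}

\begin{Theorem}[minimal simple algebras]\label{Th4}
Every non-solvable Lie algebra over $\Kee$ has a section isomorphic to $\fo^{(1)}(3)$. In particular, $\fo^{(1)}(3)$ is the only simple Lie algebra whose proper subalgebras are all solvable.
\end{Theorem}

\begin{Corollary}[two variables suffice]\label{CorId}
Set $w_1:=[x,y]$ and $w_{n+1}:=[[w_n,x],[w_n,y]]$. For a finite-dimensional Lie algebra $A$ over an infinite field of characteristic $2$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $A$ is solvable;
\item[$(ii)$] any two elements of $A$ generate a solvable subalgebra;
\item[$(iii)$] $A$ satisfies the identity $w_n=0$ for some $n$.
\end{enumerate}
\end{Corollary}
\begin{proof}[Proof of Theorems~\ref{Th2}--\ref{Th4} and Corollary~\ref{CorId}]
See Section~\ref{Sany}.
\end{proof}

The words $w_n$ are taken from \cite{GKNP}, where small characteristics are excluded. For the analogs of Theorem~\ref{Th4} and of item $(ii)$ in larger characteristics, see \cite[Section~2]{GKPS}. Theorem~\ref{Th4} confirms, over $\Kee$, the conjecture of \cite{BTV} that simple minimal non-solvable Lie algebras have two generators.

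\subsubsection{Open problems}
\begin{enumerate}\itemsep=0pt
\item Does every simple Lie algebra over $\Kee$ contain $\fo^{(1)}(3)$ as a subalgebra?
\item Is $\dim L$ bounded by a function of $\TR(L)$? In rank 2, the bound is 26.
\end{enumerate}

\section{The Lie superalgebra generated by one root space}\label{Sone}

Here the rank $r$ is arbitrary. For a root $\alpha$, the restricted subalgebra $I_\alpha:=J_\alpha\oplus V_\alpha$ is an ideal of $H+V_\alpha$. It is $\mathbb Z/2$-graded and is generated, as a restricted algebra, by its odd part $V_\alpha$.

\begin{Lemma}[$I_\alpha$ is nilpotent]\label{Lone}
We have $a_s\in\Ker\alpha\subset T$ for every $a\in I_\alpha$. In particular, $I_\alpha$ is a nilpotent Lie algebra.
\end{Lemma}
\begin{proof}
The torus $\Ker\alpha$ is central in $H+V_\alpha$. Let $G$ be the quotient of $(H+V_\alpha)/\Ker\alpha$ by its largest nil ideal. Then $\MT(G)=1$, so $G$ is solvable. Hence $G$ has a non-zero commutative restricted ideal. This ideal is not nil, so it contains an element $a$ with $a_s\neq0$. Since $(\ad a)^2=0$, the element $a_s$ is central.

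As $\MT(G)=1$, the line $\Kee a_s$ is the image of $T$. Therefore $V_\alpha=[T,V_\alpha]$ maps to zero in $G$, and so does $I_\alpha$. This means that the elements of $I_\alpha$ are nilpotent modulo $\Ker\alpha$.
\end{proof}

\begin{Lemma}[odd elements detect tori]\label{Lodd}
Let $\alpha,\beta$ be roots. If $\beta((x^2)_s)=0$ for all $x\in V_\alpha$, then $J_\alpha$ acts nilpotently on $V_\beta$.
\end{Lemma}
\begin{proof}
Factor $I_\alpha$ by the central torus $I_\alpha\cap\Ker\alpha\cap\Ker\beta$, and then by the largest graded nil ideal. It suffices to show that the result $I$ is zero. All odd elements of $I$ are nilpotent. The center $Z$ of $I$ has no non-zero homogeneous nilpotent elements, so $Z$ is an even torus.

Suppose $I\neq0$. Then $I\neq Z$, since $I$ is generated by odd elements. As $I$ is nilpotent, there is a homogeneous $z\notin Z$ with $[z,I]\subset Z$. Then $c:=[x,z]\neq0$ for some odd $x$. Since $c$ is even, $z$ is odd. The element $z^2$ is central and nilpotent, so $z^2=0$. But then $(x+z)^2=x^2+c$ is not nilpotent, although $x+z$ is odd. This is a contradiction.
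\end{proof}

\section{Rank 2: the Cartan subalgebra is triangulable}\label{Stri}

\subsection{Notational convention}
In Sections~\ref{Stri}--\ref{Snondeg}, $r=2$. Let $t_1,t_2,t_3$ be the non-zero toral elements of $T$, so $t_1+t_2+t_3=0$. Define $\alpha_i$ by $\alpha_i(t_i)=0$ and $\alpha_i(t_j)=1$ for $j\neq i$. We write $V_i$, $J_i$ for $V_{\alpha_i}$, $J_{\alpha_i}$, and $(i,j,k)$ is any permutation of $(1,2,3)$. Let $O$ be the largest nil ideal of $H$.

Whatever we prove for $T$ holds for any other 2-dimensional torus $T'$. The objects attached to $T'$ carry a prime.

\subsection{First consequences of simplicity}
The odd part for $t_k$ is $V_i\oplus V_j$. By \eqref{odd}, it generates $L$, and
\begin{equation}\label{gen}
V_k=[V_i,V_j].
\end{equation}
In particular, all $V_i$ are non-zero. By \eqref{gen} and the Jacobi identity,
\begin{equation}\label{VV}
[V_i,V_i]\subset[V_j,V_j]+[V_k,V_k]\subset J_j+J_k .
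\end{equation}
By Lemma~\ref{Lone}, the semisimple parts of the elements of $J_i$ lie in $\Kee t_i$. So $J_i\cap J_j$ is a nil ideal, and
\begin{equation}\label{JJ}
[J_i,J_j]\subset J_i\cap J_j\subset O .
\end{equation}

\begin{Lemma}[invariant triples of subspaces]\label{Lideal}
Let subspaces $R_i\subset V_i$ satisfy $[V_j,R_i]\subset R_k$ for all permutations $(i,j,k)$. Then either all $R_i=0$, or all $R_i=V_i$.
\end{Lemma}
\begin{proof}
Let $h\in[R_i,V_i]$. The Jacobi identity gives $[h,V_j]\subset R_j$ and $[h,V_k]\subset R_k$. Then $[h,V_i]\subset R_i$ by \eqref{gen}. Thus $\sum R_i+\sum[R_i,V_i]$ is stable under all $V_j$, so it is an ideal of $L$.
\end{proof}

\subsection{Two bilinear forms}
The center of $H/O$ has no non-zero nilpotent elements. So it is a torus, and it coincides with the image of $T$. By \eqref{VV} and \eqref{JJ}, the space $[V_i,V_i]$ commutes with $J_i$ modulo $O$. By \eqref{JJ}, it commutes with $J_j$ and $J_k$ modulo $O$. By \eqref{HsumJ}, it is therefore central in $H/O$. Since it lies in $J_i$, it is contained in $\Kee t_i+O$.

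Taking \eqref{HJ} into account, we can define $B_i$ and $\omega_i$ by
\begin{equation}\label{forms}
[a,b]\equiv B_i(a,b)\,t_i,\qquad [a^2,b^2]\equiv\omega_i(a,b)^2\,t_i\pmod O\qquad\text{for }a,b\in V_i .
\end{equation}
Both forms are alternating and bilinear. For $\omega_i$, this holds because $a\mapsto a^2$ is additive modulo the center of $H/O$.

Let $x\in V_1$, $y\in V_2$, $z\in V_3$. The only linear relation between the $t_i$ is $t_1+t_2+t_3=0$, so the Jacobi identity gives
\begin{equation}\label{Binv}
B_1(x,[y,z])=B_2(y,[z,x])=B_3(z,[x,y]).
\end{equation}
To get the same property for $\omega$, we change the parity.

\begin{Lemma}[$\omega$ is invariant]\label{Lomega}
We have $\omega_3([x,y],z)=\omega_2(y,[x,z])$, and similarly for any permutation of the indices.
\end{Lemma}
\begin{proof}
We may assume that $x\neq0$. Let $U=V_2\oplus V_3$ be the odd part for $t_1$, with the form $\Omega:=\omega_2\oplus\omega_3$. The space $\fa:=I_{\alpha_1}+\Kee t_1+O$ is a restricted ideal of $\fg^{t_1}$. It does not contain $t_2$, because $\fa\cap H$ acts nilpotently on $V_1$. We have $t_2\equiv t_3$ and $(y+z)^2\equiv y^2+z^2$ modulo $\fa$. So \eqref{JJ} and \eqref{forms} give
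\[
[u^2,v^2]\equiv\Omega(u,v)^2\,t_2\pmod\fa\qquad\text{for any }u,v\in U .
\]
Hence $\Omega(u,v)=0$ whenever $[u^2,v^2]$ is nilpotent.

Take $P\in E_x$ with $P^2+P=x^2$. Let $T'$ be spanned by $t_1':=t_1$ and $t_2':=t_2+x+P$, see \eqref{switch}. Then $U=V_2'\oplus V_3'$, and $\ad t_2'$ projects $U$ onto $V_3'$ along $V_2'$. For $u\in V_2'$ and $v\in V_3'$, the element $[u^2,v^2]$ is nilpotent, by \eqref{JJ} applied to $T'$. So $V_2'$ and $V_3'$ are $\Omega$-orthogonal, and the projector is self-adjoint:
\[
\Omega([t_2',y],z)=\Omega(y,[t_2',z]).
\]
The elements $t_2$ and $P$ preserve the orthogonal subspaces $V_2$ and $V_3$. Only the terms with $x$ survive, and they give the formula required.
\end{proof}

\begin{Proposition}[triangulability]\label{Ptri}
We have $H=T\oplus O$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{Lomega}, the radicals of the $\omega_i$ satisfy the hypothesis of Lemma~\ref{Lideal}. So the $\omega_i$ are all non-degenerate or all zero.

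Suppose they are non-degenerate. Set $d_i:=\dim V_i$, and number the spaces so that $d_2$ is the smallest. Let $M\subset V_2$ be an irreducible $H$-submodule. On $M$, the ideal $O$ acts by 0, while $t_1$ and $t_3$ act by 1. Choose symplectic bases of $V_1$ and $V_3$. By \eqref{JJ} and \eqref{forms}, the squares of the basis vectors act on $M$ as generators of the Weyl algebra with $m=\frac12(d_1+d_3)$ canonical pairs. In characteristic 2, the irreducible modules over this algebra have dimension $2^m$. Thus $d_2\geq2^m\geq2^{d_2}$, which is absurd.

So all $\omega_i$ vanish, and the squares of root vectors commute in $H/O$. Their higher powers are central in $H/O$, because $[H,H]$ is. By \eqref{HsumJ}, the algebra $H/O$ is commutative, so it coincides with its center.
\end{proof}

\subsection{The quadratic forms}
Now $h\mapsto h_s$ is the linear projection $H\to T$ along $O$. For $a\in V_i$, write
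\begin{equation}\label{Q}
a^2=Q_i(a)\,t_i+n_a,\qquad\text{where }n_a\in J_i\cap O .
\end{equation}
Then $Q_i$ is a quadratic form with polar form $B_i$. We have $J_i=(J_i\cap T)\oplus(J_i\cap O)$, and $J_i\cap O$ is spanned by the elements $n_a^{2^m}$, where $m\geq0$.

By \eqref{Binv}, the radicals of the $B_i$ satisfy the hypothesis of Lemma~\ref{Lideal}.

\textit{Conclusion.} Either all $B_i$ vanish, or all $B_i$ are non-degenerate.

\section{The case $B=0$: the Lie algebra $\fo^{(1)}(3)$}\label{Sdeg}

In this section, $[V_i,V_i]\subset O$, and $Q_i=\ell_i^2$ for linear forms $\ell_i$. By \eqref{HsumJ}, the torus $T$ is spanned by those $t_i$ for which $\ell_i\neq0$. So at least two of the $\ell_i$ are non-zero.

\begin{Lemma}[$O$ preserves the kernels]\label{Lker}
We have $[O,V_i]\subset\Ker\ell_i$.
\end{Lemma}
\begin{proof}
We may assume that $i=1$ and $\ell_1\neq0$. Set $\fm:=(J_2\cap O)+(J_3\cap O)$. This is a nil ideal of $H$, and it contains $[V_1,V_1]$ by \eqref{VV}. Let $W$ be the largest $\fm$-invariant subspace of $\Ker\ell_1$. By Engel's theorem, there is $x\in V_1\setminus W$ with $[\fm,x]\subset W$. The maximality of $W$ gives $\ell_1(x)\neq0$.

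\underline{An auxiliary module.} The set $\fm\cup W$ is closed under the bracket and consists of nilpotent elements. By (F3), the Lie algebra $\fn:=\fm+W$ acts nilpotently on $U=V_2\oplus V_3$. Hence
\[
M:=U/[\fn,U]=M_2\oplus M_3\neq0,
\]
where $M_j$ is the image of $V_j$. The operator $\ad x$ is invertible on $U$, since $x^2$ has the eigenvalue $\ell_1(x)^2$ there. As $[x,\fn]\subset\fn$, it induces an invertible operator $X$ on $M$. This operator interchanges $M_2$ and $M_3$, so both are non-zero.

\underline{We claim that $V_1=W+\Kee x$.} Otherwise, there is $c\in V_1\setminus(W+\Kee x)$ with $[\fm,c]\subset W+\Kee x$. For $y\in V_2$, write $[n_y,c]\equiv\mu(y)x\pmod W$; the function $\mu$ is polynomial. We have $[n_y,y]=0$, because $y^2$ and $t_2$ commute with $y$. Therefore
\[
[n_y,[x,[c,y]]]=[[n_y,x],[c,y]]+[x,[[n_y,c],y]].
\]
The left-hand side and the first summand on the right lie in $[\fn,U]$. So $\mu(y)X^2\bar y=0$, where $\bar y$ is the image of $y$ in $M_2$. Thus $\mu$ vanishes on the dense set where $\bar y\neq0$, and hence $\mu=0$.

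In other words, $[n_y,c]\in W$ for all $y\in V_2$. Likewise, $[n_z,c]\in W$ for all $z\in V_3$. The 2-power iterates of these elements span $\fm$, so $[\fm,c]\subset W$. Then the vector $\ell_1(x)c+\ell_1(c)x$ can be added to $W$, contrary to maximality. The claim follows.

Thus $W=\Ker\ell_1$ and $[\fm,V_1]\subset W$. Finally, $O=\fm+(J_1\cap O)$, and
\[
[J_1,V_1]\subset[[V_1,V_1],V_1]\subset[\fm,V_1]\subset W. \qedhere
\]
\end{proof}

\begin{Proposition}[the 3-dimensional case]\label{Pdeg}
If all $B_i$ vanish, then $L\simeq\fo^{(1)}(3)$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{Lker} and (F3), each space $O+\Ker\ell_k$ consists of nilpotent elements. We first show that
\begin{equation}\label{nonzero}
\ell_i(a)\,\ell_j(b)\neq0\ \Longrightarrow\ \ell_k([a,b])\neq0\qquad\text{for }a\in V_i,\ b\in V_j .
\end{equation}
We may assume that $\ell_i(a)=\ell_j(b)=1$. For $u:=a+b$, we have
\[
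u^2=t_k+(n_a+n_b+[a,b]).
\]
If $\ell_k([a,b])=0$, the element in parentheses is nilpotent and commutes with $t_k$. Then $u^{2^m}=t_k$ for large $m$. But $u^{2^m}$ commutes with $u$, whereas $[t_k,u]=u\neq0$. This proves \eqref{nonzero}. In particular, all three $\ell_i$ are non-zero.

Let $a\in\Ker\ell_i$, and take $a_0\in V_i$ and $b\in V_j$ with $\ell_i(a_0)\ell_j(b)\neq0$. By \eqref{nonzero}, $\ell_k([a_0+\lambda a,b])\neq0$ for all $\lambda\in\Kee$. Hence $\ell_k([a,b])=0$. Such vectors $b$ span $V_j$, so $[V_j,\Ker\ell_i]\subset\Ker\ell_k$. By Lemma~\ref{Lideal}, all $\Ker\ell_i$ vanish.

So $\dim V_i=1$ and $L=V_1\oplus V_2\oplus V_3$. The ideal $O$ acts on $L$ by zero, so $O=0$. Choose $e_1\in V_1$ and $e_2\in V_2$ with $e_1^2=t_1$ and $e_2^2=t_2$. Then $e_1$, $e_2$ and $e_3:=[e_1,e_2]$ satisfy \eqref{o3}.
\end{proof}

\section{The case of non-degenerate $B$: the Lie algebras $\fsl(3)$, $\fpsl(4)$, $\fd_{26}$}\label{Snondeg}

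We now omit the indices of $Q$ and $B$ when they are clear from the arguments.

\subsection{Changing the parity along a curve}

\begin{Proposition}[the Cartan subalgebra is a torus]\label{Ptorus}
If all $B_i$ are non-degenerate, then $O=0$.
\end{Proposition}
\begin{proof}
Suppose $O\neq0$. By \eqref{HsumJ}, we may assume that $J_1\cap O\neq0$. This ideal meets the center of the nilpotent Lie algebra $H$ non-trivially. So there is an element $n$ such that
\begin{equation}\label{n}
0\neq n\in J_1,\qquad [n,H]=0,\qquad n^2=0 .
\end{equation}
We will show that $[n,V_2]=0$. By symmetry, $[n,V_3]=0$ as well. Since $V_2+V_3$ generates $L$, this gives $n=0$, a contradiction.

\underline{Step 1: the even part for $t_2$.} Set $\fc:=\fg^{t_2}=H\oplus V_2$ and $U:=V_1\oplus V_3$. Define a linear form $\chi$ on $\fc$ by $\chi(h+y):=\alpha_2(h_s)$. Then $\chi(a^2)=\chi(a)^2$ for all $a\in\fc$. So $\chi$ vanishes on $[\fc,\fc]$ and on nilpotent elements. The quadratic form $Q:=Q_1\oplus Q_3$ on $U$ is given by $Q(u)=\chi(u^2)$.

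The kernel of $\chi$ is $\fk:=V_2+\Kee t_2+O$. By Lemma~\ref{Lone}, its elements are nilpotent modulo $\Kee t_2$. So we can define $\sigma\colon\fk\to\Kee$ by
\[
a_s=\sigma(a)\,t_2 .
\]
We have $\sigma(\lambda a)=\lambda\sigma(a)$, and $\sigma(y)^2=Q(y)$ for $y\in V_2$. If $2^e\geq\dim L$, then $a^{2^e}=\sigma(a)^{2^e}t_2$. Hence $\sigma^{2^e}$ is a polynomial function on $\fk$.

\underline{Step 2: a family of parities.} Fix $y\in V_2$ with $Q(y)=0$, so $y$ is nilpotent. For $\lambda\in\Kee$, the finite sum
\[
t':=t_1+\lambda y+\lambda^2y^2+\lambda^4y^4+\cdots
\]
is a toral element commuting with $t_2$, and $\chi(t')=1$. Let $T'$ be the torus with $t_1'=t'$ and $t_2'=t_2$. Then $\fc=H'\oplus V_2'$ and $U=V_1'\oplus V_3'$. In both decompositions, $\ad t'$ is the projector onto the second summand.

By Proposition~\ref{Ptri} applied to $T'$, the formula
\[
f_\lambda(h'+v):=\alpha_1'(h_s')\qquad\text{for }h'\in H',\ v\in V_2'
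\]
defines a linear form on $\fc$. We claim that
\begin{align}
f_\lambda(u^2)&=Q([t',u])&&\text{for }u\in U,\label{fa}\\
f_\lambda(a^2)&=f_\lambda(a)^2+\sigma([t',a])^2&&\text{for }a\in\fc.\label{fb}
\end{align}

Let $u=x'+z'$, where $x'\in V_1'$ and $z'=[t',u]\in V_3'$. Then $u^2=x'^2+z'^2+[x',z']$, and $f_\lambda$ kills the first and the last summands. So $f_\lambda(u^2)=Q_3'(z')$. Since $\chi(t_3')=1$, we have $Q_3'(z')=\chi(z'^2)=Q(z')$. This proves \eqref{fa}.

Let $a=h'+v$, where $v=[t',a]\in V_2'\subset\fk$. Then $a^2=h'^2+v^2+[h',v]$. Here $(v^2)_s=\sigma(v)^2t_2$ and $\alpha_1'(t_2)=1$. This proves \eqref{fb}.

\underline{Step 3: the lowest term in $\lambda$.} The functions of $\lambda$ below are polynomials in $\lambda^{1/2^e}$. Let $o(\lambda^2)$ stand for a sum of monomials with exponents greater than 2. We claim that, for $x\in V_1$ and $m\geq1$,
\begin{equation}\label{low}
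f_\lambda\big(x^{2^m}\big)=\lambda^2\,Q\big((\ad x)^{2^{m-1}}y\big)+o(\lambda^2).
\end{equation}
Indeed, the $V_3$-component of $[t',x]$ is $\lambda[y,x]$, and its $V_1$-component is divisible by $\lambda^2$. So \eqref{fa} gives \eqref{low} for $m=1$.

For $h\in H$, we have $[t',h]=\lambda([y,h]+\lambda k(\lambda))$, where $k$ is a $\fk$-valued polynomial. Hence
\[
\sigma([t',h])^2=\lambda^2Q([y,h])+o(\lambda^2).
\]
Applying \eqref{fb} to $h=x^{2^m}$, we get \eqref{low} by induction on $m$.

\underline{Step 4: two expressions for $f_\lambda(n)$.} Write $n=\sum_jx_j^{2^{m_j}}$, where $x_j\in V_1$ and $m_j\geq1$. Define a quadratic form on the whole of $V_2$ by
\[
q(v):=\sum\nolimits_jQ\big((\ad x_j)^{2^{m_j-1}}v\big).
\]
By \eqref{Binv}, its polar form is $B([n,v],w)$. By \eqref{low},
\[
f_\lambda(n)=\lambda^2q(y)+o(\lambda^2).
\]
On the other hand, \eqref{n} gives $[t',n]=\lambda[y,n]$, and \eqref{fb} with $a=n$ gives
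\[
f_\lambda(n)=\lambda\,\sigma([y,n]).
\]
Comparing the coefficients of $\lambda^2$, we get $q(y)=0$.

Thus $q$ vanishes on all zeros of $Q_2$. As $B_2$ is non-degenerate, $Q_2$ is not a square, so $q=cQ_2$ for some $c\in\Kee$. Passing to polar forms, we see that $n$ acts on $V_2$ as the scalar $c$. Since $n$ is nilpotent, $c=0$.
\end{proof}

\subsection{Composition algebras}

\begin{Proposition}[the three restricted cases]\label{Pnondeg}
If all $B_i$ are non-degenerate, then $L$ is isomorphic to $\fsl(3)$, $\fpsl(4)$ or $\fd_{26}$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{Ptorus}, we have $L=T\oplus V_1\oplus V_2\oplus V_3$, and
\begin{equation}\label{table}
a^2=Q(a)\,t_i,\qquad [a,b]=B(a,b)\,t_i\qquad\text{for }a,b\in V_i .
\end{equation}
Let $x\in V_1$, $y\in V_2$ and $z:=[x,y]$. Then $[z,y]=Q(y)x$ and $[z,x]=Q(x)y$. The identity $[z^2,y]=[z,[z,y]]$ now gives
\[
Q([x,y])=Q(x)Q(y).
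\]

Choose $e_1\in V_1$ and $e_2\in V_2$ with $Q(e_1)=Q(e_2)=1$. The maps $x\mapsto[x,e_2]$ and $y\mapsto[e_1,y]$ are bijective isometries of $V_1$ and $V_2$ onto $V_3$. The product
\[
[x,e_2]\cdot[e_1,y]:=[x,y]
\]
turns $V_3$ into a composition algebra with unit $[e_1,e_2]$ and non-degenerate polar form. Over $\Kee$, such an algebra has dimension $d=2$, 4 or 8, and is determined by $d$ up to isomorphism, see \cite[Theorems~1.6.2 and~1.8.1]{SV}.

The composition algebra determines the three quadratic spaces and the bracket $V_1\times V_2\to V_3$. Then \eqref{Binv} determines the brackets $V_2\times V_3\to V_1$ and $V_3\times V_1\to V_2$, and \eqref{table} determines the rest. So there is at most one $L$ in each of the dimensions $2+3d=8,14,26$. By Section~\ref{ssFour} and Proposition~\ref{Pdeg}, the algebras $\fsl(3)$, $\fpsl(4)$, $\fd_{26}$ fall under the present case and have these dimensions.
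\end{proof}

Propositions~\ref{Pdeg} and~\ref{Pnondeg} prove Theorem~\ref{Th1}. Observe that $e_1$, $e_2$, $[e_1,e_2]$ satisfy \eqref{o3}. Therefore
\begin{equation}\label{contains}
\text{each of the algebras \eqref{four} contains }\fo^{(1)}(3).
\end{equation}

\section{Simple Lie algebras of arbitrary rank}\label{Sany}

\subsection{The graph of a torus}
Let $T$ be a torus of dimension $r=\TR(L)$. For roots $\alpha$ and $\beta$, draw an arrow $\alpha\to\beta$ if $\beta((x^2)_s)\neq0$ for some $x\in V_\alpha$. Equivalently, $(\ad x)^2$ is invertible on $V_\beta$ for some $x\in V_\alpha$. By Lemma~\ref{Lone}, there are no loops.

\begin{Lemma}[cycles exist]\label{Lcycle}
The graph has an oriented cycle.
\end{Lemma}
\begin{proof}
It suffices to show that every root $\beta$ is the end of an arrow. If it is not, then by Lemma~\ref{Lodd} every ideal $J_\alpha$ acts nilpotently on $V_\beta$. So all $J_\alpha$ annihilate an irreducible $H$-submodule of $V_\beta$. By \eqref{HsumJ}, so does $T$, contrary to $\beta\neq0$.
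\end{proof}

\textit{From now on, $T$ is chosen so that the number of arrows is the largest possible.}

\begin{Lemma}[symmetries of the graph]\label{Lsym}
If $\alpha\to\beta$, there is a toral $u\in T$ such that
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\beta(u)=1$, and $\gamma(u)=0$ for every root $\gamma$ with no arrow $\alpha\to\gamma$;
\item[$(ii)$] the map $\tau\colon\gamma\mapsto\gamma+\gamma(u)\alpha$ takes arrows to arrows.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $x\in V_\alpha$ such that $\beta(s)\neq0$ for $s:=(x^2)_s$. Let $C$ be the identity component of the algebraic group
\[
\{(\lambda,P)\in\Kee\times E_x\mid P^2+P=\lambda^2x^2\}.
\]
By Section~\ref{ssPar}, $C$ is an irreducible curve on which $\lambda$ takes all values. The homomorphism $p\colon(\lambda,P)\mapsto\beta(P_s)$ from $C$ to $\Kee$ satisfies $p^2+p=\lambda^2\beta(s)$. So it is not constant, and hence it is onto. A point of $C$ with $p=1$ has the form $(0,u)$, where $u$ is toral. Since $u\in\Span(s,s^2,s^4,\dots)$, this proves $(i)$. In particular, $\alpha(u)=0$, so $\tau^2=\mathrm{id}$.

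For $c\in C$, let $t\mapsto t(c)$ be the change of parity \eqref{switch}. We use it to label the roots of the torus $T(c)$ by linear forms on $T$. Let $\theta_1,\dots,\theta_r$ be a toral basis of $T$. The projector onto the weight space of $T(c)$ labelled by $\gamma$ is
\[
\pi_\gamma(c)=\prod\nolimits_j\big(\ad\theta_j(c)+\gamma(\theta_j)+1\big),
\]
and it depends polynomially on $c$. The graph of $T(c)$ has the arrow $\gamma\to\delta$ if and only if
\[
\big(\ad(\pi_\gamma(c)v)\big)^{2\dim\fg}\circ\pi_\delta(c)\neq0\quad\text{for some }v\in\fg .
\]
This is an open condition on $c$.

Let $\Gamma$ be the set of arrows at $c=(0,0)$, i.e., for $T$ itself. At $c=(0,u)$, we have $t(c)=t+\alpha(t)u$, and the weight space labelled by $\gamma$ is $V_{\tau\gamma}$. So the set of arrows at this point is $\tau\Gamma$. Since $C$ is irreducible, at some point of $C$ all the arrows of $\Gamma\cup\tau\Gamma$ are present. By the choice of $T$, we get $\tau\Gamma=\Gamma$.
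\end{proof}

\subsection{Proof of Theorem~\ref{Th2}}
Take a shortest oriented cycle, and suppose its length is $m\geq3$. Let
\[
\gamma_0\to\gamma_1\to\gamma_2\to\gamma_3
\]
be consecutive arrows in it, where $\gamma_3=\gamma_0$ if $m=3$. By minimality, there are no arrows $\gamma_1\to\gamma_3$ and $\gamma_0\to\gamma_2$.

Apply Lemma~\ref{Lsym} to $\gamma_1\to\gamma_2$. Then $\tau\gamma_2=\gamma_1+\gamma_2$ and $\tau\gamma_3=\gamma_3$. So $\gamma_1+\gamma_2$ is a root, and $\gamma_1+\gamma_2\to\gamma_3$.

Next, take $x\in V_{\gamma_0}$ with $\gamma_1((x^2)_s)\neq0$. Since $\gamma_2((x^2)_s)=0$, we get $\gamma_0\to\gamma_1+\gamma_2$. Replacing $\gamma_1,\gamma_2$ by the one vertex $\gamma_1+\gamma_2$ gives a closed path of length $m-1$, a contradiction.

Thus there are roots $\alpha\neq\beta$ with $\alpha\to\beta\to\alpha$. Then
\[
V_\beta=[V_\alpha,[V_\alpha,V_\beta]],\qquad V_\alpha=[V_\beta,[V_\beta,V_\alpha]],
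\]
so the subalgebra $A\subset L$ generated by $V_\alpha+V_\beta$ is perfect. It commutes with the torus $T_0:=\Ker\alpha\cap\Ker\beta$ of dimension $r-2$. Any simple quotient of $A$ is a section of $\fg^{T_0}/T_0$, and $\MT(\fg^{T_0}/T_0)=2$ by (F2). By \eqref{sect} and Theorem~\ref{ThSk}, this quotient has absolute toral rank 2. It remains to apply Theorem~\ref{Th1}.\qed

\subsection{Proof of Theorem~\ref{Th3}}
Let $\TR(L)=2$, and let $t\neq0$ be toral. Then $\MT(\fg^t/\Kee t)\leq1$, so $\fg^t$ is solvable.

Let $\TR(L)\geq3$. Then the torus $T_0$ above contains a toral element $t\neq0$, and $L^t$ contains the perfect subalgebra $A\neq0$. Now apply Theorem~\ref{Th1}.\qed

\subsection{Proof of Theorem~\ref{Th4} and Corollary~\ref{CorId}}
A non-solvable Lie algebra has a simple section. By Theorem~\ref{Th2} and \eqref{contains}, this section has a section isomorphic to $\fo^{(1)}(3)$. If the algebra is simple and all its proper subalgebras are solvable, then its only non-solvable section is the algebra itself. This proves Theorem~\ref{Th4}.

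In Corollary~\ref{CorId}, the implication $(i)\Rightarrow(ii)$ is clear. The element $w_n(x,y)$ lies in the $n$th derived algebra of the subalgebra generated by $x$ and $y$. So $(ii)$ implies $(iii)$ for any $n>\dim A$.

Assume $(iii)$. As the ground field is infinite, the identity $w_n=0$ still holds after extension of scalars to the algebraic closure. It then holds in all sections of the extended algebra. In $\fo^{(1)}(3)$, however, $w_n(e_1,e_2)=e_3$ for all $n$. By Theorem~\ref{Th4}, the extended algebra is solvable, and hence so is $A$.\qed

\section{Table: the simple Lie algebras of absolute toral rank 2}

The entries hold for every 2-dimensional torus $T\subset\fg$. In all four cases, $\fg^T=T$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
L&\dim L&\dim\fg&\dim V_i&B_i&\text{composition algebra}\\
\hline
\fo^{(1)}(3)&3&5&1&0&\Kee\\
\fsl(3)&8&8&2&\text{non-degenerate}&\Kee\oplus\Kee\\
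\fpsl(4)&14&14&4&\text{non-degenerate}&\mathrm{Mat}(2;\Kee)\\
\fd_{26}&26&26&8&\text{non-degenerate}&\text{split octonions}\\
\hline
\end{array}
\]

\end{document}
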